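\documentclass[11pt,a4paper]{amsart}
\usepackage[text={16cm,24.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MET}{\operatorname{MET}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting the Extreme Rays of the Metric Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A metric on $n$ points is extreme if it spans an extreme ray of the
  cone of all such metrics.  The number of these rays is shown to lie
  between $2^{(1-o(1))n^2}$ and $2^{1.272n^2}$.  This improves the
  exponents $1/2$ of Avis and $2.72$ of Graham, Yao, and Yao.  For
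  integral metrics with bounded distances the exponent is determined:
  it never exceeds $1$, and it tends to $1$ as the bound grows.  The
  corresponding exponent for the faces of all dimensions is
  $\log_2(1+\sqrt2)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Avis80} Avis studied the extreme rays of the cone $\MET_n$ of
all metrics on $n$ points, and he found at least
$2^{n^2/2-O(n^{3/2})}$ of them among the path metrics of graphs.  In
the same year Graham, Yao, and Yao \cite{GYY80} bounded the number of
all faces of $\MET_n$ by $2^{2.72n^2}$.  The extreme rays matter in
optimization because, by a theorem of Iri and of Onaga and Kakusho,
they provide the conditions for a multicommodity flow to exist; see
Deza and Laurent \cite{DezaLaurent97}.  Their number $r(n)$ equals
$3,7,25,296,55226$ for $n=3,\dots,7$, the last value being due to
Grishukhin \cite{Grishukhin92}.  The rate at which $r(n)$ grows is the
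topic of this paper.

We improve both estimates, to
\begin{equation}\label{eq:intro:all}
  n^2-O(n^{15/8}\log n)\ \le\ \log_2 r(n)\ \le\ n^2\log_2(1+\sqrt2)\ <\ 1.272\,n^2 .
\end{equation}
Since there are fewer than $2^{n^2/2}$ graphs on $n$ vertices, it
follows that graph metrics account for an exponentially small share of
the extreme rays.  For metrics with bounded distances the gap in
\eqref{eq:intro:all} can be closed.  If $r(n,B)$ counts the extreme
rays spanned by a metric with values in $\{0,1,\dots,B\}$, then
\begin{equation}\label{eq:intro:bounded}
  \lim_{B\to\infty}\liminf_{n\to\infty}\frac{\log_2 r(n,B)}{n^2}
  \ =\ \lim_{B\to\infty}\limsup_{n\to\infty}\frac{\log_2 r(n,B)}{n^2}\ =\ 1 .
\end{equation}
Both halves of \eqref{eq:intro:bounded} have the same explanation.
Once $o(n^2)$ suitable distances are fixed, the remaining ones are
governed by inequalities in at most two variables, and such a system
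has at most four vertices per variable, in the geometric mean.  The
value four is approached by polytropes, the polytopes cut out by bounds
on coordinate differences.  Without a bound on the distances we do not
determine the exponent; all we know is that it lies between $1$ and
$1.272$.

Several related counts are known.  Cizma and Linial \cite{CizmaLinial25}
showed that there are $2^{\Theta(n^2)}$ systems of unique geodesics on
$n$ points, and they improved the earlier bounds on the number of faces
of $\MET_n$.  As we will see, there are at least
$(1+\sqrt2)^{n^2-o(n^2)}$ faces, so the exponent on the right of
\eqref{eq:intro:all} cannot be lowered by counting all faces.  Mubayi
and Terry \cite{MubayiTerry19} enumerated the integral metrics with
distances at most $B$, extreme or not.  There are roughly
$(B/2)^{n^2/2}$ of them, so in their setting the exponent is unbounded
in $B$.  The largest number of vertices of a polytrope was determined by
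Gelfand, Graev, and Postnikov \cite{GGP97} and by Develin and Sturmfels
\cite{DevelinSturmfels04}.  Gordon and Petrov \cite{GordonPetrov17}
computed the face numbers of the polytropes that come from generic
metrics.

The next section fixes the notation and collects two estimates for the
number of faces of a polyhedron.  After that we describe an explicit
family of polytropes, and we show how to fit quadratically many of them
into one face of the metric cone.  This gives the lower bounds.  A
short section contains the upper bound in \eqref{eq:intro:all}.  The
last section uses the triangle removal lemma to complete the proof of
\eqref{eq:intro:bounded}, and it carries the results over to the metric
polytope.

\section{The metric cone}

Throughout, $[n]=\{1,\dots,n\}$ with $n\ge3$, and $N=\binom n2$.  A
\emph{metric} on a finite set $X$ is a symmetric function $d$ on
$X\times X$ which vanishes on the diagonal and satisfies the
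\emph{triangle inequalities}
\begin{equation}\label{eq:triangle}
  d(x,y)+d(y,z)-d(x,z)\ \ge\ 0 .
\end{equation}
Distinct points may have distance zero.  The metrics on $X$ form a
polyhedral cone $\MET(X)$ in the non-negative orthant, with one
coordinate for each pair of points, and we write
$\MET_n=\MET([n])\subset\RR^N$.

An inequality is \emph{tight} at a point if it holds there with
equality.  The smallest face of $\MET(X)$ containing $d$ consists of
the metrics which make tight every triangle inequality that is tight at
$d$.  The linear span of this face is the solution space of those
equations.  If the face is a ray, then $d$ is \emph{extreme}.

The numbers $r(n)$ and $r(n,B)$ were defined above.  Further, let
$f(n,B)$ be the number of faces of $\MET_n$ whose relative interior
contains a metric with values in $\{0,1,\dots,B\}$.  In other words,
$f(n,B)$ counts the betweenness relations of these metrics.

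\begin{remark}\label{rem:monotone}
  The equation $d(n,n+1)=0$ defines a face of $\MET_{n+1}$, and
  forgetting the last point maps this face isomorphically onto
  $\MET_n$.  Therefore $r(n)$, $r(n,B)$, and $f(n,B)$ are
  non-decreasing in $n$.
\end{remark}

Our upper bounds come from normal fans.  Counting faces through sums of
tight normal vectors is the method of \cite{GYY80}; the next two lemmas
are variations of it.  Consider a polyhedron
\begin{equation}\label{eq:Q}
  Q\ =\ \{x\in\RR^k\mid \langle a_i,x\rangle\ge b_i\text{ for }i\in I\},
\end{equation}
where $I$ is finite.  The \emph{normal cone} of a non-empty face is
generated by the \emph{normals} $a_i$ of the inequalities which are
tight on that face.  The normal cones of distinct faces have disjoint
relative interiors.

\begin{lemma}\label{lem:volume}
  Let $\Omega\subset\RR^k$ be a convex body which contains the origin
  and all normals in \eqref{eq:Q}, and let $\theta>0$.  Suppose that at
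  each vertex of $Q$ there are $k$ tight inequalities whose normals
  have a determinant of absolute value at least $\theta$.  Then $Q$ has
  at most $k!\vol(\Omega)/\theta$ vertices.
\end{lemma}

\begin{proof}
  The $k$ normals at a vertex, together with the origin, span a simplex
  of volume at least $\theta/k!$.  It lies in $\Omega$ and in the
  normal cone of that vertex.  So these simplices have disjoint
  interiors.
\end{proof}

\begin{lemma}\label{lem:two}
  Suppose that the normals in \eqref{eq:Q} are integral, with
  $\|a_i\|_1\le2$.  Then $Q$ has at most $4^k$ vertices and at most
  $(3+2\sqrt2)^k$ non-empty faces.
\end{lemma}

\begin{proof}
  The $\ell_1$-ball of radius two has volume $4^k/k!$, and
  Lemma~\ref{lem:volume} applies with $\theta=1$.

  For the second claim take a face whose normal cone has dimension $j$,
  and pick $j$ linearly independent normals $a_1,\dots,a_j$ in this
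  cone.  For positive integers $m_1,\dots,m_j$ the lattice points
  $x=\sum m_ta_t$ are distinct, and they lie in the relative interior
  of the cone.  Moreover, $\|x\|_1\le2\sum m_t$.  Hence the sum of
  $2^{-\|x\|_1/2}$ over these points is at least
  $(\sum_{m\ge1}2^{-m})^j=1$.  Distinct faces use disjoint sets of
  lattice points, so the number of faces is at most
  \[
    \sum_{x\in\ZZ^k}2^{-\|x\|_1/2}
    \ =\ \Bigl(\frac{1+2^{-1/2}}{1-2^{-1/2}}\Bigr)^k\ =\ (3+2\sqrt2)^k .\qedhere
  \]
\end{proof}

\section{Polytropes with many faces}

Let $\rho$ be a metric on $[s]$, where $s\ge2$.  A function
$\varphi:[s]\to\RR$ is \emph{$\rho$-Lipschitz} if
$\varphi(i)-\varphi(j)\le\rho(i,j)$ for all $i\ne j$.  Modulo constants
these functions form a polytrope of dimension at most $s-1$.  The
\emph{tight graph} of $\varphi$ is the set of ordered pairs $(i,j)$ for
which equality holds.

Polytropes with the largest possible number of vertices arise by
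perturbing the case of equal distances; see Joswig and Kulas
\cite[\S4.2]{JoswigKulas10}.  We need a perturbation which is symmetric
and has small integral entries.  For an integer $c\ge3s^2$ put
\begin{equation}\label{eq:rho}
  \rho_c(i,j)\ :=\ c-ij\qquad\text{for }i\ne j .
\end{equation}
These values lie strictly between $c-s^2$ and $c$, so $\rho_c$ is a
metric.

A \emph{chain} is a possibly empty set of distinct pairs
$(i_1,j_1),\dots,(i_m,j_m)$ of elements of $[s]$ with
$i_1\le\dots\le i_m$ and $j_1\le\dots\le j_m$, such that no element is
both a first and a second entry.  If $[s]$ is partitioned into
non-empty sets $U$ and $L$, we call an inclusion-maximal chain in
$U\times L$ a \emph{staircase}.  It is a monotone lattice path between
opposite corners of the grid $U\times L$.  It has $s-1$ elements, and
they form a spanning tree on $[s]$.  Each chain is contained in some
staircase.

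The following is an explicit instance of the generic situation in
\cite{GordonPetrov17}.  Its proof is the north-west corner rule for
Monge matrices.

\begin{proposition}\label{prop:staircase}
  Each staircase is the tight graph of an integral $\rho_c$-Lipschitz
  function, and each chain is the tight graph of a rational one.
\end{proposition}

\begin{proof}
  Fix a staircase in $U\times L$.  As it is a tree, there is an
  integral function $\varphi$ with $\varphi(i)-\varphi(j)=c-ij$ for all
  pairs $(i,j)$ of the staircase.  We have to show that every other
  Lipschitz inequality is strict.

  For $(i,j)\in U\times L$ let $g(i,j)=\varphi(i)-\varphi(j)-c+ij$.  If
  $i<i'$ are consecutive in $U$, the staircase passes from row $i$ to
  row $i'$ in some column $j^*$.  Thus
  $\varphi(i)-\varphi(i')=(i'-i)j^*$, and
  \[
    g(i',j)-g(i,j)\ =\ (i'-i)(j-j^*)\qquad\text{for all }j\in L .
  \]
  Column $j$ meets the staircase in an interval of rows, where $g$
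  vanishes.  The steps leading up to this interval have $j^*<j$, and
  the steps after it have $j^*>j$.  So $g$ is negative off the
  staircase.

  The formula for $\varphi(i)-\varphi(i')$ also shows that $\varphi$
  varies by less than $s^2$ on $U$, and the same holds on $L$ by
  symmetry.  As $\rho_c>2s^2$, the inequalities within $U$ and within
  $L$ are strict.  Finally, for $i\in U$ and $j\in L$ we have
  $\varphi(i)-\varphi(j)>c-2s^2>0$.  So the inequality for the pair
  $(j,i)$ is strict as well.

  The $s-1$ inequalities which are tight at $\varphi$ are linearly
  independent.  Hence a small rational perturbation keeps any
  prescribed subset of them tight and makes all others strict.
\end{proof}

\begin{lemma}\label{lem:chains}
  There are $\binom{2s-2}{s-1}$ staircases and at least
  $(3+2\sqrt2)^s/(26\sqrt s)$ chains.
\end{lemma}

\begin{proof}
  Sorting the staircases by $p=|U|$ gives
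  $\sum_p\binom sp\binom{s-2}{p-1}=\binom{2s-2}{s-1}$.

  Each $x\in\ZZ^s$ with coordinate sum zero has a unique representation
  $x=\sum m_t(e_{i_t}-e_{j_t})$ by a chain and positive integers $m_t$.
  To find it, list the positive and the negative support of $x$ in
  increasing order, with multiplicities, and pair up the two lists.
  Here $\|x\|_1=2\sum m_t$.  So the number of chains is equal to the
  sum of $2^{-\|x\|_1/2}$ over all such $x$, which is
  $(3+2\sqrt2)^s\Pr[S=0]$.  In this expression $S$ is a sum of $s$
  independent integers, each taking the value $m$ with probability
  proportional to $2^{-|m|/2}$.

  The characteristic function of one summand is a multiple of a Poisson
  kernel and hence positive.  By Fourier inversion, zero is a most
  likely value of $S$.  Each summand has variance less than $17$, so
  Chebyshev's inequality gives $\Pr[|S|<9\sqrt s]>3/4$.  It follows
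  that $\Pr[S=0]\ge 3/(4\cdot19\sqrt s)>1/(26\sqrt s)$.
\end{proof}

\begin{example}
  For $s=3$ and $c=27$ the polytrope is a hexagon.  Its $6$ vertices
  correspond to the staircases and its $13$ non-empty faces to the
  chains.  The staircase $\{(1,2),(1,3)\}$ belongs to the function
  $(0,-25,-24)$.
\end{example}

\section{Constructions and lower bounds}

\subsection{Extreme metrics with a prescribed subspace}

We start with a small rigid frame.  The argument with opposite edges of
four-cycles is that of Avis \cite{Avis80}, and embeddings into extreme
metrics appear in work of Lomonosov and Seb\H{o}
\cite{LomonosovSebo93}.  We include a proof since we need to control the
size.

\begin{lemma}\label{lem:frame}
  Let $\eta$ be an integral metric on a set $Y$ with at least two
  points, such that $2\le\eta(y,y')\le D$ for $y\ne y'$.  Then $\eta$
  extends to an extreme integral metric $\mu$ on a set $Z\supset Y$
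  with $|Z|\le3D|Y|^2$.  Moreover, $\mu\le2D$, and $\mu(y,z)\le3D/2$
  for $y\in Y$ and $z\in Z$.
\end{lemma}

\begin{proof}
  Join any two points $y,y'$ of $Y$ by a path of length $\eta(y,y')$
  with new inner vertices.  The resulting graph $G_0$ is connected and
  triangle-free, it has at most $D|Y|^2$ vertices, and its path metric
  extends $\eta$.  Each vertex is within distance $D/2$ of $Y$.

  Now replace each vertex $u$ by three pairwise non-adjacent copies
  $u_1,u_2,u_3$, and each edge by a complete bipartite graph $K_{3,3}$.
  Let $G$ be the new graph, $Z$ its vertex set, and $\mu$ its path
  metric, and identify $y\in Y$ with $y_1$.  Copies of distinct vertices
  have the same distance as in $G_0$, while copies of the same vertex
  have distance two.  This yields all the stated bounds.

  Let $\mu'$ be a metric in the smallest face containing $\mu$.  As $G$
  is triangle-free, opposite vertices of a four-cycle $wxyz$ have
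  distance two.  Therefore
  \[
    \mu'(w,x)+\mu'(x,y)=\mu'(w,z)+\mu'(z,y)\quad\text{and}\quad
    \mu'(x,w)+\mu'(w,z)=\mu'(x,y)+\mu'(y,z),
  \]
  and adding these gives $\mu'(w,x)=\mu'(y,z)$.  So $\mu'$ agrees on
  opposite edges of four-cycles.  In a $K_{3,3}$ any two disjoint edges
  are opposite in a four-cycle, and any two edges with a common vertex
  are disjoint from a third one.  Thus $\mu'$ is constant on the edges
  of each $K_{3,3}$.  For adjacent edges $uv$ and $vw$ of $G_0$ the
  cycle $u_1v_1w_1v_2$ shows that the two constants agree.  Hence all
  edges of $G$ have the same $\mu'$-length $\lambda$.  The tight
  triangle inequalities along geodesics now force $\mu'=\lambda\mu$.
\end{proof}

\subsection{Truncated metric cones as faces}

Let $R$ be an integer, and let $\sigma$ be an integral metric on a set
$T$ of \emph{types}, with $2\le\sigma(t,t')\le R$ for $t\ne t'$.  For a
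map $\tau:X\to T$ consider the polytope
\begin{equation}\label{eq:P}
  P\ :=\ \{d\in\MET(X)\mid
  \sigma(\tau x,\tau x')\le d(x,x')\le\sigma(\tau x,\tau x')+2R
  \text{ for }x\ne x'\}.
\end{equation}
The point of the next result is that the number of extra points does
not depend on $X$.

\begin{proposition}\label{prop:face}
  There is a set $Z$ of at most $81R|T|^2$ further points such that some
  face of $\MET(X\cup Z)$ is a cone over an affine copy of $P$.  The
  integral vertices of $P$ correspond to extreme integral metrics with
  distances at most $6R$.
\end{proposition}

\begin{proof}
  Equip $Y=T\times\{1,2,3\}$ with the metric
  \[
    \eta\bigl((t,\alpha),(t',\alpha')\bigr)\ =\
    \begin{cases}
      \sigma(t,t') & \text{if }\alpha=\alpha',\\
      \sigma(t,t')+2R & \text{otherwise,}
    \end{cases}
  \]
  and let $(Z,\mu)$ be given by Lemma~\ref{lem:frame} with $D=3R$.  For
  $t\in T$ and $z\in Z$ put
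  \[
    h_t(z)\ :=\ R+\min_\alpha\mu\bigl((t,\alpha),z\bigr)\ \le\ 6R .
  \]
  We extend a symmetric function $d$ on the pairs of $X$ to a function
  $\hat d$ on the pairs of $X\cup Z$ by using $\mu$ on $Z$ and setting
  $\hat d(x,z)=h_{\tau x}(z)$.

  First we check that $\hat d$ is a metric if and only if $d\in P$.  We
  have $|h_t(z)-h_t(z')|\le\mu(z,z')$, and also
  $\mu(z,z')\le h_t(z)+h_t(z')$ because the three points $(t,\alpha)$
  have mutual distance $2R$.  So the triangles with at most one point
  in $X$ impose no condition.  Further,
  \[
    |h_t(z)-h_{t'}(z)|\le\sigma(t,t')\qquad\text{and}\qquad
    h_t(z)+h_{t'}(z)\ge\sigma(t,t')+2R ,
  \]
  with equality in both places for $z=(t,1)$.  So the triangles with
  exactly two points in $X$ impose exactly the bounds in \eqref{eq:P}.
  The remaining triangles say that $d$ is a metric.

  Among the triangle inequalities with at most one point in $X$, take
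  those which are tight at $\hat d$.  They do not depend on $d$, and
  they define a face $F$.  Let $d'\in F$.  As $\mu$ is extreme, $d'$
  restricts to $\lambda\mu$ on $Z$ for some $\lambda\ge0$.  A point $x$
  of type $t$ lies between any two of the three points $(t,\alpha)$.
  These three equations give $d'(x,(t,\alpha))=\lambda R$ for each
  $\alpha$.  For any other $z\in Z$ one of the points $(t,\alpha)$ lies
  between $x$ and $z$, whence $d'(x,z)=\lambda h_t(z)$.  If
  $\lambda=0$, then $d'=0$.  Otherwise $d'/\lambda=\hat d$ for a unique
  $d\in P$.  Thus $F$ is the cone over $\{\hat d\mid d\in P\}$.
\end{proof}

\subsection{Many polytropes in one metric}\label{sec:many}

Fix $s\ge2$, and let
\[
  c_a:=(a+2)s^2\quad\text{for }a\in[s],\qquad R:=(s+2)s^2,\qquad T:=[s]\times[s].
\]
The first entry of a type $(a,i)$ is its \emph{class}.  Within class $a$
let $\sigma$ be the metric $\rho_{c_a}$ from \eqref{eq:rho}, and let
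types of different classes have distance $R$.  This is a metric on $T$
with the bounds required above.

A \emph{cluster} of class $a$ is a set of $s$ points, one of each type
$(a,i)$.  Let $X$ be a disjoint union of $q$ clusters of each class, so
that $|X|=qs^2$.  A pair $(C,y)$ consisting of a cluster $C$ and a
point $y$ of a strictly higher class is called a \emph{row}.  The
number of rows equals
\begin{equation}\label{eq:rows}
  \binom s2\,q^2s\ =\ \frac{s-1}{2s^2}\,|X|^2 .
\end{equation}
For each row $(C,y)$, where $C$ has class $a$, choose a
$\rho_{c_a}$-Lipschitz function $\varphi_{C,y}$ on $C$ with maximum
zero.  Its values lie in the interval $(-c_a,0]$.  Now define
\begin{equation}\label{eq:d}
  d(x,y)\ :=\
  \begin{cases}
    \sigma(\tau x,\tau y) & \text{if $x,y$ lie in the same cluster},\\
    \sigma(\tau x,\tau y)+2R & \text{if $x,y$ lie in distinct clusters of one class},\\
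    3R+\varphi_{C,y}(x) & \text{if $x\in C$ and $(C,y)$ is a row},
  \end{cases}
\end{equation}
and extend by symmetry.  The numbers $c_a$ increase fast enough that the
choices for different rows do not interfere.

\begin{lemma}\label{lem:rows}
  For every choice of the functions $\varphi_{C,y}$ we have $d\in P$.
  If all their tight graphs are staircases, then $d$ is a vertex of $P$.
\end{lemma}

\begin{proof}
  The bounds in \eqref{eq:P} hold because $c_a\le R$.  Distances within
  a cluster are at most $R$, and all other distances lie in $[2R,3R]$.
  So the triangle inequalities hold for three points in one cluster and
  for three points in three different clusters.  For $x,x'$ in a
  cluster $C$ and $y\notin C$ we only need to show that
  \[
    |d(x,y)-d(x',y)|\ \le\ d(x,x') .
  \]
  Let $C$ have class $a$, and let $y$ have class $b$.  For $b=a$ this is
  a triangle inequality for $\sigma$.  For $b>a$ it is the Lipschitz
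  condition on $\varphi_{C,y}$.  For $b<a$ both $d(x,y)$ and $d(x',y)$
  lie in $(3R-c_b,3R]$, while $d(x,x')>c_a-s^2\ge c_b$.

  For the second claim we show that the tight inequalities of $P$
  determine $d$.  The distances in the first two cases of \eqref{eq:d}
  attain one of the bounds in \eqref{eq:P}.  In a row $(C,y)$ the upper
  bound $3R$ is attained at a point where $\varphi_{C,y}$ vanishes.
  Each pair $(x,x')$ in the tight graph of $\varphi_{C,y}$ gives a
  tight triangle inequality $d(x,y)=d(x',y)+d(x,x')$.  As a staircase
  is connected, these equations determine $d(x,y)$ for all $x\in C$.
\end{proof}

\begin{theorem}\label{thm:lower}
  For each $s\ge2$ and $B\ge6(s+2)s^2$ we have
  \begin{equation}\label{eq:lower:s}
    \liminf_{n\to\infty}\frac{\log_2r(n,B)}{n^2}\ \ge\
    \frac{s-1}{2s^2}\log_2\binom{2s-2}{s-1}\ =\ 1-O\Bigl(\frac{\log s}{s}\Bigr).
  \end{equation}
  Moreover, $\log_2r(n)\ge n^2-O(n^{15/8}\log n)$.
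\end{theorem}

\begin{proof}
  Choose a staircase for each row, and realize it by an integral
  function with maximum zero, using Proposition~\ref{prop:staircase}.
  By Lemma~\ref{lem:rows} this gives an integral vertex of $P$.
  Different choices give different vertices, since the functions
  $\varphi_{C,y}$ can be read off from $d$.
  Proposition~\ref{prop:face} turns these vertices into distinct extreme
  rays, spanned by integral metrics with distances at most $6R$.  They
  live on at most $qs^2+162s^7$ points, as $R\le2s^3$.

  Given a large $n$, take the largest $q$ with $qs^2+162s^7\le n$.  From
  Remark~\ref{rem:monotone}, Lemma~\ref{lem:chains}, and
  \eqref{eq:rows} we get
  \[
    \log_2r(n,6R)\ \ge\ (n-162s^7-s^2)^2\cdot\frac{s-1}{2s^2}\log_2\binom{2s-2}{s-1}.
  \]
  Now $\binom{2s-2}{s-1}\ge4^{s-1}/(2s)$.  Keeping $s$ fixed gives
  \eqref{eq:lower:s}, and taking $s=\lfloor n^{1/8}\rfloor$ gives the
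  last claim.
\end{proof}

\begin{example}
  For $s=6$ the exponent in \eqref{eq:lower:s} is
  $\frac5{72}\log_2252>0.55$.  So for large $n$ the extreme metrics with
  integral distances up to $1728$ already outnumber all graphs on $n$
  vertices.
\end{example}

Using chains in place of staircases we obtain many faces.

\begin{proposition}\label{prop:lower:faces}
  For each $\varepsilon>0$ there is a $B$ such that
  $f(n,B)\ge(1+\sqrt2)^{(1-\varepsilon)n^2}$ for all large $n$.
\end{proposition}

\begin{proof}
  Fix $s$.  For each class and each chain select one rational function
  as in Proposition~\ref{prop:staircase}, with maximum zero.  These
  finitely many functions have a common denominator $m$ which depends
  on $s$ only.  Assign a chain to each row, and form the metric $d$ from
  \eqref{eq:d}.  Then $md$ is integral, with distances at most
  $B:=3mR$.  The tight triangle inequalities of $d$ reveal the chain in
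  each row.  So different assignments lead to different faces of
  $\MET(X)$.  As in the previous proof,
  \[
    \liminf_{n\to\infty}\frac{\log_2f(n,B)}{n^2}\ \ge\
    \frac{s-1}{2s^2}\log_2\frac{(3+2\sqrt2)^s}{26\sqrt s}.
  \]
  The right hand side tends to $\log_2(1+\sqrt2)$ as $s\to\infty$.
\end{proof}

\section{Bounding all extreme rays}

The normal of a triangle inequality \eqref{eq:triangle} has two entries
$+1$ and one entry $-1$.  It pays to treat the signs separately.  We
write $x=x^+-x^-$ for the decomposition of a vector into its positive
and negative part.

\begin{theorem}\label{thm:upper}
  For all $n\ge3$ we have
  \[
    r(n)\ \le\ N\sum_{k=0}^N\binom Nk^22^k\ \le\ N(3+2\sqrt2)^N\ \le\ (1+\sqrt2)^{n^2}.
  \]
\end{theorem}

\begin{proof}
  Let $u=-\frac1N(1,\dots,1)\in\RR^N$, and let $Q$ be the polytope of
  all $d\in\MET_n$ with $\langle u,d\rangle\ge-1$.  Its vertices are the
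  origin and one point on each extreme ray.  At each vertex there are
  $N$ tight inequalities with linearly independent normals.  At most one
  of these normals is $u$, and the others are integral.  So their
  determinant is at least $1/N$ in absolute value.

  All normals lie in the convex body
  $\Omega=\{x\in\RR^N\mid\|x^+\|_1\le2,\ \|x^-\|_1\le1\}$.  An orthant
  with $k$ positive coordinates meets $\Omega$ in a product of two
  simplices, of volume $2^k/(k!\,(N-k)!)$.  Therefore
  \[
    N!\vol(\Omega)\ =\ \sum_k\binom Nk^22^k\ \le\
    \Bigl(\sum_k\binom Nk2^{k/2}\Bigr)^2\ =\ (1+\sqrt2)^{2N},
  \]
  and Lemma~\ref{lem:volume} gives the first two inequalities.  The last
  one holds since $N\le2^n$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together establish
\eqref{eq:intro:all}.

\section{Bounded distances and the removal lemma}

In Section~\ref{sec:many} every triangle inequality that we used had a
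side of prescribed length.  The purpose of this section is to show that,
for bounded distances, all metrics behave in this way after a few
distances have been recorded.  We rely on the following result.

\begin{theorem}[Ruzsa and Szemer\'edi \cite{RuzsaSzemeredi78}; see also Fox \cite{Fox11}]
  \label{thm:removal}
  For each $\varepsilon>0$ there is a $\delta>0$ such that each graph
  with $v$ vertices and at most $\delta v^3$ triangles can be made
  triangle-free by deleting at most $\varepsilon v^2$ edges.
\end{theorem}

A \emph{triangle} of $[n]$ is a three-element subset, and its
\emph{sides} are the three pairs it contains.  It is \emph{tight} for a
metric $d$ if one of its three triangle inequalities is.  A set $K$ of
pairs is a \emph{key} for $d$ if it has the following two properties.
\begin{enumerate}
\item\label{it:star} There is a point such that $K$ contains all pairs
  through it.
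\item\label{it:pin} If a tight triangle has no side in $K$, then each of
  its sides belongs to a tight triangle whose other two sides are in
  $K$.
\end{enumerate}

\begin{proposition}\label{prop:key}
  Fix $B$ and $\varepsilon>0$.  If $n$ is large enough, then each metric
  on $[n]$ with values in $\{0,\dots,B\}$ has a key with at most
  $2\varepsilon n^2$ elements.
\end{proposition}

\begin{proof}
  Let $\delta\in(0,1)$ be given by Theorem~\ref{thm:removal} for
  $\varepsilon'=\varepsilon/(9(B+1)^3)$.  Call a pair \emph{popular} if
  it is a side of at least $\delta n$ tight triangles, and \emph{rare}
  otherwise.

  Consider a triple $(a,b,c)\in\{0,\dots,B\}^3$ in which one entry is
  the sum of the other two.  We associate with it a graph on
  $[n]\times\{1,2,3\}$.  For $x\ne y$ it has the edge
  \begin{align*}
    (x,1)(y,2)&\quad\text{if $d(x,y)=a$ and $\{x,y\}$ is rare},\\
    (x,2)(y,3)&\quad\text{if $d(x,y)=b$},\\
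    (x,1)(y,3)&\quad\text{if $d(x,y)=c$}.
  \end{align*}
  Each triangle of this graph comes from an ordered rare pair and a
  tight triangle containing it.  So there are at most
  $n^2\cdot\delta n\le\delta(3n)^3$ triangles, and deleting at most
  $9\varepsilon'n^2$ edges destroys them all.  Let $K_1$ be the set of
  pairs which underlie a deleted edge for some triple $(a,b,c)$.  Then
  $|K_1|\le\varepsilon n^2$.  Every tight triangle with a rare side
  appears in one of our graphs, and so it has a side in $K_1$.

  Next draw $\ell=\lceil2\ln n/\delta\rceil$ points of $[n]$
  independently and uniformly.  The probability that a given popular
  pair forms a tight triangle with none of them is at most
  $(1-\delta)^\ell\le n^{-2}$.  Since $N<n^2$, we can fix an outcome for
  which this happens to no popular pair.  Let $K_2$ be the set of all
  pairs through one of the points drawn.

  Put $K=K_1\cup K_2$.  Then
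  $|K|\le\varepsilon n^2+\ell n\le2\varepsilon n^2$ for large $n$, and
  \eqref{it:star} holds.  A tight triangle without a side in $K$ has
  three popular sides, and so \eqref{it:pin} follows from the choice of
  $K_2$.
\end{proof}

\begin{theorem}\label{thm:bounded}
  For each fixed $B$ we have
  \[
    r(n,B)\le2^{n^2+o(n^2)}\qquad\text{and}\qquad
    f(n,B)\le(1+\sqrt2)^{n^2+o(n^2)} .
  \]
  Neither of the bases $2$ and $1+\sqrt2$ can be replaced by a smaller
  one which works for all $B$.  In particular, \eqref{eq:intro:bounded}
  holds.
\end{theorem}

\begin{proof}
  Fix $0<\varepsilon\le1/4$, and let $n$ be large.  For each metric $d$
  with values in $\{0,\dots,B\}$ choose a key $K$ as in
  Proposition~\ref{prop:key}.  We refer to $(K,d|_K)$ as the
  \emph{record} of $d$.  The number of possible records is at most
  \begin{equation}\label{eq:records}
    \sum_{j\le2\varepsilon n^2}\binom{n^2}j(B+1)^j\ \le\
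    2^{(H(2\varepsilon)+2\varepsilon\log_2(B+1))\,n^2},
  \end{equation}
  where $H$ is the binary entropy function.

  Given a record, take the inequalities of all triangles with at least
  one side in $K$, and substitute the recorded values.  They define a
  polyhedron $Q$ whose coordinates are the pairs outside $K$.  Each
  inequality involves at most two coordinates, with coefficients $\pm1$.
  By Lemma~\ref{lem:two} the polyhedron $Q$ has at most $4^N$ vertices
  and at most $(3+2\sqrt2)^N$ non-empty faces.

  Let $d$ have this record, and let $F(d)$ be the smallest face of $Q$
  which contains the restriction of $d$.  Suppose that a triangle
  without a side in $K$ is tight for $d$.  By \eqref{it:pin} each of its
  sides is the only variable in some inequality of $Q$ which is tight on
  $F(d)$.  So we arrive at the following.
  \begin{equation}\label{eq:constant}
    \begin{minipage}{.8\textwidth}
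      If a triangle is tight for $d$ and has no side in $K$, then the
      coordinates given by its three sides are constant on $F(d)$.
    \end{minipage}
  \end{equation}

  Assume that $d$ is extreme.  Take any point of $F(d)$, and complete it
  by $d|_K$ to a vector $d'\in\RR^N$.  Each triangle inequality which is
  tight at $d$ is tight at $d'$.  For triangles with a side in $K$ this
  is the definition of $F(d)$, and for the others it is
  \eqref{eq:constant}.  Hence $d'$ is a multiple of $d$.  A non-zero
  metric cannot vanish on all pairs through one point, so $d|_K\ne0$ by
  \eqref{it:star}, and $d'=d$.  Thus $F(d)$ is a vertex.  This shows
  that at most $4^N$ extreme metrics share one record.

  Now let $d_1,d_2$ be arbitrary metrics with the same record and with
  $F(d_1)=F(d_2)$.  On triangles with a side in $K$ they have the same
  tight inequalities.  If another triangle is tight for one of them,
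  then $d_1$ and $d_2$ agree on its sides by \eqref{eq:constant}.  So
  $d_1$ and $d_2$ lie in the relative interior of the same face of
  $\MET_n$.  Each record therefore accounts for at most
  $(3+2\sqrt2)^N$ faces.

  The coefficient of $n^2$ in \eqref{eq:records} tends to zero with
  $\varepsilon$, and $2N\le n^2$.  This proves the two upper bounds.
  Their sharpness follows from Theorem~\ref{thm:lower} and
  Proposition~\ref{prop:lower:faces}.
\end{proof}

\begin{remark}
  The \emph{metric polytope} is obtained from $\MET_n$ by adding the
  perimeter inequalities $d(x,y)+d(y,z)+d(x,z)\le2$.  Each extreme ray
  of $\MET_n$ contains a non-zero vertex of it, and all its normals are
  integral with $\ell_1$-norm three.  By Theorem~\ref{thm:lower} and
  Lemma~\ref{lem:volume} its number of vertices lies between
  $4^{N-o(N)}$ and $6^N$.

  Equation \eqref{eq:intro:bounded} also holds for the number of
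  vertices whose coordinates have a common denominator at most $B$.  For
  the lower bound, an extreme integral metric with distances at most $B$
  gives a vertex with denominator at most $3B$.  For the upper bound,
  multiply a vertex by its denominator $m\le B$ to get an integral
  metric with distances at most $m$.  Call a triangle tight also if its
  perimeter is $2m$.  Tightness still depends only on the three side
  lengths, so the proofs of Proposition~\ref{prop:key} and
  Theorem~\ref{thm:bounded} apply, with the perimeter inequalities
  included in $Q$.
\end{remark}

The bound $B$ enters the proof of Theorem~\ref{thm:bounded} twice, in
the number of graphs to which the removal lemma is applied and in the
cost of writing down a record.  We do not know how to avoid either use.
It remains open whether $\log_2r(n)/n^2$ converges, and whether metrics
with large distances can push it above $1$.

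\end{document}
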